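\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\OPTpart}{\operatorname{OPT}_{\mathrm{part}}}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}{\,\mathrm{d}}

\title{Drop Every Third Signal:\\
A Short Proof of the Uniform Price of Explainability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signaling scheme on the unit interval is explainable if it cuts the state
space into consecutive intervals and reports the one containing the state. The
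price of explainability is the fraction of the optimal $K$-signal value that
such schemes can always secure with $K$ intervals. For linear information
design under a uniform prior, \citet{BCC2026} proved that this price is $1/2$
for $K=2$ and $2/3$ for every $K\ge3$. Their proof builds random packings of
intervals recursively and joins them by a coupling.

We give a short, self-contained proof that replaces this recursion by an
explicit construction. After a normalization, we reflect the two quantile cuts
of each signal about its posterior mean. The resulting intervals are together
worth at least twice the scheme, and their indices modulo three sort them into
three packings. Each packing skips every third signal, so the proof also shows
that $\lceil 2K/3\rceil+1$ intervals suffice for the $2/3$ guarantee. This
number is optimal for every $K\ge3$.
\end{abstract}

\section{Introduction}

In the Bayesian persuasion model of \citet{KG2011}, a sender chooses in advance
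how a signal will depend on an unknown state, and a receiver acts on the belief
that the signal induces. When the state is a number, the easiest policies to
describe are grading scales, which announce the range in which the number
falls. These are not always optimal: the sender may gain by pooling low states
with high ones while separating those in between \citep{ABSY2023}.

\citet{CLTT2026} called grading scales \emph{explainable} and asked how much
value is lost by insisting on them. They showed that $K$ intervals always
recover half of the value of $K$ unrestricted signals, and that this is best
possible over general priors. For the uniform prior they raised the guarantee
to $2/3$, either by allowing at least $3K/2$ intervals or by assuming a
binary-valued utility and $K\ge4$. \citet{BCC2026} then proved the $2/3$
guarantee with $K$ intervals for all bounded utilities and all $K\ge3$, and
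showed that $1/2$ is the right constant for $K=2$.

This paper gives a simpler proof of their theorem. In it, the constant $2/3$
has a direct meaning: every signal is counted twice, in three packings.

\subsection{Setting}\label{sec:setting}

The state $\theta$ is uniform on $[0,1]$, and the utility is an arbitrary
function $u:[0,1]\to[0,1]$. A \emph{signaling scheme} is a finite family of
measurable functions $\sigma(s\mid\cdot):[0,1]\to[0,1]$, one for each signal
$s$, that sum to one at every state. Signals that are almost never sent are
ignored. The probability and the posterior mean of $s$ are
\[
    p_s:=\int_0^1\sigma(s\mid\theta)\diff\theta,
    \qquad
    x_s:=\frac1{p_s}\int_0^1\theta\,\sigma(s\mid\theta)\diff\theta,
\]
so that $\sum_sp_s=1$ and $\sum_sp_sx_s=1/2$. The \emph{value} of the scheme
is $\sum_sp_su(x_s)$, and $\OPT^u(K)$ is the supremum of the values of schemes
with at most $K$ signals.

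An explainable scheme, or \emph{partition}, is given by thresholds
$0=t_0<\dots<t_n=1$ and sends one signal for each of the $n$ intervals between
them. An interval $I$ with length $|I|$ and midpoint $x$ contributes
$|I|\,u(x)$ to the value. Let $\OPTpart^u(K)$ be the supremum of the values of
partitions into at most $K$ intervals. The \emph{uniform price of
explainability} is
\[
    c_K^{\rm unif}:=\inf_{u:\ \OPT^u(K)>0}\frac{\OPTpart^u(K)}{\OPT^u(K)}.
\]

\subsection{Original contributions}\label{sec:contributions}

\paragraph{Overview of the results.}
Our main contribution is a new proof of the following result of
\citet{BCC2026}. The proof uses no outside results on persuasion or convex
geometry.

\begin{theorem*}[Informal version of Theorem~\ref{thm:main}]
The uniform price of explainability is $1/2$ with two signals and $2/3$ with
three or more.
\end{theorem*}

The argument gives more than the theorem requires. For $K\ge3$ it yields
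\[
    \OPTpart^u\bigl(\lceil 2K/3\rceil+1\bigr)\ge\frac23\OPT^u(K),
\]
which uses fewer than $K$ intervals as soon as $K\ge6$.
Proposition~\ref{prop:budget} shows that this number of intervals cannot be
lowered.

\paragraph{Techniques and challenges.}
To imitate a signal with mean $x_i$ and probability $p_i$, a partition needs an
interval centered at $x_i$ whose length is comparable to $p_i$. There are two
obstacles: such intervals may overlap, and the gaps between them use up
signals. \citet{BCC2026} overcome both with a random packing that always omits
some mean. They construct it separately for blocks with one and with two means,
in the second case with instance-dependent probabilities justified by a
polynomial identity. They then track the probability that a block uses all of
its means, couple adjacent blocks so that these events are disjoint, and recurse
through rescaled blocks and mixtures of extreme points.

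We instead sort the signals by mean and lay their probabilities end to end, so
that signal $i$ occupies a cell $[a_{i-1},a_i]$. We give it two intervals
centered at $x_i$, one starting at $a_{i-1}$ and one ending at $a_i$. Their
total length is at least
\[
    2(x_i-a_{i-1})+2(a_i-x_i)=2p_i.
\]
After a standard normalization, one of any two consecutive cuts is crossed by
none of these intervals. Intervals attached to cuts at least three apart are
therefore disjoint, and the residues modulo three give three packings. The best
one has two thirds of the value. It also skips every third signal, which leaves
room to complete it to a partition.

\subsection{Related work}\label{sec:related-work}

\paragraph{Linear information design.}
The feasible distributions of posterior means are the mean-preserving
contractions of the prior; see \citet{GK2016} and \citet{DM2019}.
\citet{KMS2021} and \citet{ABSY2023} showed that the extreme ones have a
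\emph{bi-pooling} structure, with at most two means in each pooled interval, and
\citet{CLTT2026} adapted this to a bounded number of signals. Our normalization,
Lemma~\ref{lem:normal}, is a finite form of this known fact, proved here by the
usual perturbation idea.

\paragraph{Relation to \citet{BCC2026}.}
We keep two ideas from that paper: relaxing feasibility to prefix inequalities,
and passing through packings. In particular, our Lemma~\ref{lem:complete} is the
payoff form of their Lemma~4, with the dimension count carried out on endpoints.
The case $K=2$ was already easy, and Section~\ref{sec:k2} only condenses their
argument. The example showing that $2/3$ is tight is taken from
\citet{CLTT2026}, who adapted it from \citet{ABSY2023}.

The new part is Section~\ref{sec:reflection}. Together with the normalization,
it replaces the core of the proof of \citet{BCC2026}, namely their Lemmas~5--8
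and the induction in their Theorem~3. When there are only two means, our
intervals $L_1$ and $R_2$ are the one-interval packings of their Lemma~6. Our
third packing is chosen differently from theirs, and this is what allows equal
weights and a single formula for any number of means.

\paragraph{Shifting arguments.}
Deleting one residue class of layers and keeping the best of the resulting
solutions is the shifting technique of \citet{HM1985} and \citet{Baker1994}. Our
averaging over residues is an instance of that idea.

\section{The two-signal case}\label{sec:k2}

With two signals, it suffices to keep the more valuable one. The following
standard inequality shows that there is room for it. It is also the only
information about signaling schemes, beyond their total mass and mean, that our
lower bounds use.

\begin{lemma}\label{lem:moment}
If $q:[0,1]\to[0,1]$ is measurable and $\alpha:=\int_0^1q(t)\diff t$, then
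$\int_0^1t\,q(t)\diff t\ge\alpha^2/2$.
\end{lemma}

\begin{proof}
Integrate the pointwise inequality
$(t-\alpha)\bigl(q(t)-\mathbf 1\{t\le\alpha\}\bigr)\ge0$ over $[0,1]$.
\end{proof}

One family of utilities gives the upper bounds for all $K$. For
$x\in(1/4,1/2)$, let $u_x$ be the indicator of $\{x,1-x\}$. Reporting whether
$\theta\in[x-1/4,x+1/4]$ produces two equally likely signals with means $x$ and
$1-x$. Hence
\begin{equation}\label{eq:example}
    \OPT^{u_x}(K)=1\qquad\text{for every }K\ge2.
\end{equation}

\begin{theorem}[Price of explainability for $K=2$]\label{thm:k2}
Every $u:[0,1]\to[0,1]$ satisfies $\OPTpart^u(2)\ge\frac12\OPT^u(2)$, while
$\OPTpart^{u_x}(2)=2x$ for $x\in(1/4,1/2)$. Thus $c_2^{\rm unif}=1/2$.
\end{theorem}

\begin{proof}
In a scheme with at most two signals, some signal contributes at least half of
the value. Let $p$ be its probability and $y$ its mean. By the symmetry
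$\theta\mapsto1-\theta$, we may assume $y\le1/2$. Lemma~\ref{lem:moment} gives
$py\ge p^2/2$, that is, $2y\ge p$. So the partition with threshold $2y$ has
value at least $2y\,u(y)\ge p\,u(y)$.

The midpoints of a two-interval partition are exactly $1/2$ apart, whereas $x$
and $1-x$ are closer. Under $u_x$, therefore, at most one interval contributes.
Its length is at most $2x$, and the threshold $2x$ attains this. Now use
\eqref{eq:example} and let $x\downarrow1/4$.
\end{proof}

\section{The case of three or more signals}\label{sec:kge3}

\begin{theorem}[Price of explainability for $K\ge3$]\label{thm:kge3}
Let $K\ge3$. Every $u:[0,1]\to[0,1]$ satisfies
\[
    \OPTpart^u(K)\ \ge\ \OPTpart^u\bigl(\lceil2K/3\rceil+1\bigr)
    \ \ge\ \frac23\OPT^u(K),
\]
with equality throughout for $u=u_{1/3}$. Thus $c_K^{\rm unif}=2/3$.
\end{theorem}

We fix $u$ and proceed in three steps. Section~\ref{sec:posterior} describes a
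scheme by its quantile cuts and normalizes them. Section~\ref{sec:packings}
shows that completing a packing to a partition costs only one extra interval.
Section~\ref{sec:reflection} writes down the three packings.

\subsection{Posterior-mean distributions}\label{sec:posterior}

\begin{definition}[Profile]
A \emph{profile} of size $m$ consists of cuts $0=a_0<a_1<\dots<a_m=1$ and means
$0\le x_1\le\dots\le x_m\le1$ such that, with $p_i:=a_i-a_{i-1}$, the
\emph{slacks}
\[
    g_j:=\sum_{i=1}^jp_ix_i-\frac{a_j^2}{2}\qquad(j=0,\dots,m)
\]
are nonnegative and $g_m=0$. Its value is $\sum_ip_iu(x_i)$. The cut $a_j$ is
\emph{tight} if $g_j=0$, and \emph{loose} otherwise.
\end{definition}

The cuts $a_0$ and $a_m$ are always tight. We will never need to turn a profile
back into a scheme.

\begin{lemma}[Normalization]\label{lem:normal}
If a scheme has at most $K$ signals and value $V$, then some profile of size at
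most $K$ and value at least $V$ has no two consecutive loose cuts.
\end{lemma}

\begin{proof}
Number the signals $1,2,\dots$ by nondecreasing mean, and put
$a_j:=p_1+\dots+p_j$. Lemma~\ref{lem:moment}, applied to
$q=\sum_{i\le j}\sigma(i\mid\cdot)$, gives $g_j\ge0$, and the last slack is zero
because $\sum_ip_ix_i=1/2$. So profiles of size at most $K$ and value at least
$V$ exist. Take one with the fewest loose cuts, and suppose that $a_j$ and
$a_{j+1}$ are both loose.

Freeze the means and all other cuts. Both $\sum_ip_ix_i$ and the value are then
affine functions of $(a_j,a_{j+1})\in\R^2$. Hence there is a ray from the
current point along which the former is constant and the latter does not
decrease. Along it, only the masses $p_j,p_{j+1},p_{j+2}$ can change, and their
joint contribution to $\sum_ip_ix_i$ is constant. So all slacks other than $g_j$
and $g_{j+1}$ stay fixed.

Follow the ray until one of $p_j,p_{j+1},p_{j+2},g_j,g_{j+1}$ first vanishes,
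as must happen because the ray leaves $[0,1]^2$. For each $i$ with $p_i=0$,
delete $x_i$ and merge the cuts $a_{i-1}=a_i$, which have the same slack. The
result is a profile of size at most $K$ and value at least $V$. Tight cuts have
stayed tight, and a loose cut has either become tight or merged with another
loose cut. This contradicts minimality.
\end{proof}

\subsection{From packings to partitions}\label{sec:packings}

A \emph{packing} is a finite family of pairwise disjoint nonempty open
subintervals of $[0,1]$. As for a partition, its value is the sum of
$|I|\,u(x)$ over its intervals $I$, where $x$ is the midpoint of $I$.

\begin{lemma}[Completion]\label{lem:complete}
If a packing has at most $r$ intervals and value $W$, then
$\OPTpart^u(r+1)\ge W$.
\end{lemma}

\begin{proof}
Among packings with at most $r$ intervals and value at least $W$, take one that
minimizes the number $n$ of distinct endpoints in $(0,1)$. Regard these
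endpoints as $n$ variables, a shared endpoint being a single variable. Fixing
all the midpoints imposes at most $r$ linear equations. If $n>r$, the endpoints
can therefore move along a line in $\R^n$ with the midpoints fixed, and the
value changes affinely. Move in a direction in which it does not decrease, until
two endpoints first meet or one reaches $0$ or $1$. Discarding any empty
intervals leaves a packing with smaller $n$, a contradiction.

Hence $n\le r$. These $n$ points are the thresholds of a partition into at most
$r+1$ intervals, among which are all those of the packing. Since $u\ge0$, its
value is at least $W$.
\end{proof}

\subsection{Three packings by reflection}\label{sec:reflection}

Fix a profile of size $m$. For $i=1,\dots,m$, reflect the cuts $a_{i-1}$ and
$a_i$ about $x_i$ to form
\[
    L_i:=(a_{i-1},\,2x_i-a_{i-1}),
    \qquad
    R_i:=(2x_i-a_i,\,a_i),
\]
where $(s,t)$ is empty if $s\ge t$. Each of these intervals is empty or has
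midpoint $x_i$, and
\begin{equation}\label{eq:twice}
    |L_i|+|R_i|\ \ge\ 2(x_i-a_{i-1})+2(a_i-x_i)\ =\ 2p_i.
\end{equation}
The intervals may overlap, but none of them crosses a tight cut.

\begin{lemma}[Tight cuts separate]\label{lem:separate}
Let $a_k$ be tight. Then $L_i$ and $R_i$ lie to the left of $a_k$ if $i\le k$,
and to the right of $a_k$ if $i>k$. In particular, taking $k=0$ and $k=m$, they
lie in $[0,1]$.
\end{lemma}

\begin{proof}
If $i\le k$, the claim is clear for $R_i$. Since $x_i$ is the smallest of
$x_i,\dots,x_k$,
\[
    0\ \ge\ g_k-g_{i-1}\ \ge\
    (a_k-a_{i-1})\Bigl(x_i-\frac{a_{i-1}+a_k}{2}\Bigr).
\]
Thus $2x_i-a_{i-1}\le a_k$, which is the claim for $L_i$. If $i>k$, the claim is
clear for $L_i$. Since $x_i$ is the largest of $x_{k+1},\dots,x_i$,
\[
    0\ \le\ g_i-g_k\ \le\ (a_i-a_k)\Bigl(x_i-\frac{a_k+a_i}{2}\Bigr).
\]
Thus $2x_i-a_i\ge a_k$, which is the claim for $R_i$.
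\end{proof}

We say that $R_j$ and $L_{j+1}$ are \emph{attached} to the cut $a_j$, with
$R_0=L_{m+1}:=\emptyset$. For $c\in\{0,1,2\}$, let $\mathcal P_c$ consist of the
nonempty intervals attached to the cuts $a_j$ with $j\equiv c\pmod 3$; see
Figure~\ref{fig:packings}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.42cm,y=0.8cm,font=\small]
  \draw[thick] (0,0) -- (30,0);
  \foreach \pos/\idx in {0/0,12/2,18/3,30/5}
    {\draw (\pos,-3.8) -- (\pos,0.3) node[above] {$a_{\idx}$};}
  \foreach \pos/\idx in {6/1,24/4}
    {\draw[dashed] (\pos,-3.8) -- (\pos,0.3) node[above] {$a_{\idx}$};}
  \foreach \pos/\idx in {4/1,8/2,15/3,22/4,26/5}
    {\fill (\pos,0) circle (2pt); \node[below] at (\pos,0) {$x_{\idx}$};}
  \foreach \lo/\hi/\row/\idx in
    {0/8/-1.2/1,18/26/-1.2/4,6/10/-2.2/2,24/28/-2.2/5,12/18/-3.2/3}
    {\draw[fill=blue!20] (\lo,\row-0.3) rectangle (\hi,\row+0.3);
     \node at ({(\lo+\hi)/2},\row) {$L_{\idx}$};}
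  \foreach \lo/\hi/\row/\idx in
    {12/18/-1.2/3,2/6/-2.2/1,20/24/-2.2/4,4/12/-3.2/2,22/30/-3.2/5}
    {\draw[fill=orange!30] (\lo,\row-0.3) rectangle (\hi,\row+0.3);
     \node at ({(\lo+\hi)/2},\row) {$R_{\idx}$};}
  \node[left] at (-0.3,-1.2) {$\mathcal P_0$};
  \node[left] at (-0.3,-2.2) {$\mathcal P_1$};
  \node[left] at (-0.3,-3.2) {$\mathcal P_2$};
\end{tikzpicture}
\caption{The three packings for five equally likely signals with means
$(4,8,15,22,26)/30$. Tight cuts are solid and loose cuts are dashed.}
\label{fig:packings}
\end{figure}

\begin{lemma}[Three packings]\label{lem:three}
If no two consecutive cuts are loose, then each $\mathcal P_c$ is a packing with
at most $\lceil2m/3\rceil$ intervals.
\end{lemma}

\begin{proof}
All the intervals lie in $[0,1]$ by Lemma~\ref{lem:separate}, and two intervals
attached to the same cut lie on opposite sides of it. Consider cuts $a_j$ and
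$a_{j'}$ with $j'\ge j+3$, and choose $k\in\{j+1,j+2\}$ with $a_k$ tight. By
Lemma~\ref{lem:separate}, $R_j$ and $L_{j+1}$ lie to the left of $a_k$, while
$R_{j'}$ and $L_{j'+1}$ lie to its right. So $\mathcal P_c$ is a packing.

Each index $i$ supplies at most one interval to $\mathcal P_c$, and supplies
none if $i\equiv c+2\pmod3$. This leaves at most
$m-\lfloor m/3\rfloor=\lceil2m/3\rceil$ intervals.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:kge3}]
\textbf{Lower bound.}
Given a scheme with at most $K$ signals and value $V$, take the profile from
Lemma~\ref{lem:normal} and its packings
$\mathcal P_0,\mathcal P_1,\mathcal P_2$ from Lemma~\ref{lem:three}. By
\eqref{eq:twice}, their values add up to
\[
    \sum_i\bigl(|L_i|+|R_i|\bigr)u(x_i)\ \ge\ 2\sum_ip_iu(x_i)\ \ge\ 2V.
\]
One of them thus has value at least $2V/3$. It has at most $\lceil2K/3\rceil$
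intervals, so Lemma~\ref{lem:complete} gives
$\OPTpart^u(\lceil2K/3\rceil+1)\ge2V/3$. It remains to take the supremum over
schemes and to note that $\lceil2K/3\rceil+1=K-\lfloor K/3\rfloor+1\le K$ for
$K\ge3$.

\medskip\noindent\textbf{Tightness.}
Under $u_{1/3}$, a partition has at most two contributing intervals, centered at
$1/3$ and at $2/3$. Either one alone has length at most $2/3$, as it lies in
$[0,1]$. If both occur, their half-lengths add up to at most $1/3$, the distance
between their centers. So every partition has value at most $2/3$, whereas
$\OPT^{u_{1/3}}(K)=1$ by \eqref{eq:example}.
\end{proof}

\section{Putting it all together}\label{sec:main-result}

\begin{theorem}[\citealp{BCC2026}]\label{thm:main}
Under the uniform prior on $[0,1]$, over all utilities $u:[0,1]\to[0,1]$,
\[
    c_2^{\rm unif}=\frac12
    \qquad\text{and}\qquad
    c_K^{\rm unif}=\frac23\quad\text{for every }K\ge3.
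\]
\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:k2} and~\ref{thm:kge3}.
\end{proof}

The proof of the main theorem is now complete. As a supplement, we show that
the number of intervals in Theorem~\ref{thm:kge3} is the smallest possible.

\begin{proposition}\label{prop:budget}
For every $K\ge3$, some $u:[0,1]\to[0,1]$ satisfies
$\OPTpart^u(\lceil2K/3\rceil)<\frac23\OPT^u(K)$.
\end{proposition}

\begin{proof}
Let $n:=\lceil2K/3\rceil<K$, and let $\delta\in(0,1)$ be transcendental. Put
$a_0:=0$ and, for $i=1,\dots,K$, put $a_i:=\delta^{K-i}$ and
$x_i:=(a_{i-1}+a_i)/2$. The numbers $a_1,\dots,a_K$ are linearly independent
over $\mathbb Q$, and hence so are $x_1,\dots,x_K$. Let $u(x_i):=x_1/x_i$, and
let $u$ vanish elsewhere. The partition with thresholds $a_i$ gives
\[
    \OPT^u(K)\ \ge\ 2x_1\sum_{i=1}^K\frac{a_i-a_{i-1}}{a_i+a_{i-1}}
    \ \ge\ 2x_1K\,\frac{1-\delta}{1+\delta}.
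\]

The midpoints $y_1<\dots<y_r$ of any partition satisfy
$y_r-y_{r-1}+\dots\pm y_1=1/2$, since the sum telescopes. This applies to
$x_1,\dots,x_K$ as well. By linear independence, a partition whose midpoints all
lie in $\{x_1,\dots,x_K\}$ must therefore use all $K$ of them. So a partition
into at most $n$ intervals has at most $n-1$ contributing intervals. An interval
centered at $x_i$ contributes at most $2x_iu(x_i)=2x_1$, and hence
\[
    \frac{\OPTpart^u(n)}{\OPT^u(K)}\ \le\
    \frac{n-1}{K}\cdot\frac{1+\delta}{1-\delta}.
\]
Since $n-1<2K/3$, the right-hand side is less than $2/3$ for small $\delta$.
\end{proof}

\section{Conclusions and future work}\label{sec:conclusion}

The $2/3$ guarantee follows from assigning two reflected intervals to each
signal and sorting them into three packings. The same count determines how many
intervals the guarantee requires, and it explains the threshold $K\ge3$: from
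that point on, every residue class contains a signal to drop. The proof relies
on the fact that, under the uniform prior, the mean of an interval is its
midpoint. For another prior, one can still try to extend an interval from a
quantile cut until its conditional mean reaches $x_i$. We leave open for which
priors this yields useful analogues of \eqref{eq:twice} and
Lemma~\ref{lem:complete}.

\begin{thebibliography}{9}

\bibitem[Arieli et~al.(2023)]{ABSY2023}
I.~Arieli, Y.~Babichenko, R.~Smorodinsky, and T.~Yamashita.
Optimal persuasion via bi-pooling.
\emph{Theoretical Economics}, 18(1):15--36, 2023.

\bibitem[Bacchiocchi et~al.(2026)]{BCC2026}
F.~Bacchiocchi, T.~Cesari, and R.~Colomboni.
No extra signals needed: The uniform price of explainable information design.
arXiv:2607.20364, 2026.

\bibitem[Baker(1994)]{Baker1994}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
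\emph{Journal of the ACM}, 41(1):153--180, 1994.

\bibitem[Chen et~al.(2026)]{CLTT2026}
Y.~Chen, T.~Lin, W.~Tang, and J.~Tucker-Foltz.
Explainable information design.
arXiv:2508.14196. Abstract in the \emph{ACM Conference on Economics and
Computation}, 2026, as ``The price and complexity of explainable information
design.''

\bibitem[Dworczak and Martini(2019)]{DM2019}
P.~Dworczak and G.~Martini.
The simple economics of optimal persuasion.
\emph{Journal of Political Economy}, 127(5):1993--2048, 2019.

\bibitem[Gentzkow and Kamenica(2016)]{GK2016}
M.~Gentzkow and E.~Kamenica.
A Rothschild--Stiglitz approach to Bayesian persuasion.
\emph{American Economic Review}, 106(5):597--601, 2016.

\bibitem[Hochbaum and Maass(1985)]{HM1985}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and
VLSI.
\emph{Journal of the ACM}, 32(1):130--136, 1985.

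\bibitem[Kamenica and Gentzkow(2011)]{KG2011}
E.~Kamenica and M.~Gentzkow.
Bayesian persuasion.
\emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem[Kleiner et~al.(2021)]{KMS2021}
A.~Kleiner, B.~Moldovanu, and P.~Strack.
Extreme points and majorization: Economic applications.
\emph{Econometrica}, 89(4):1557--1593, 2021.

\end{thebibliography}

\end{document}
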